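\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Del}{\mathsf{Del}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gper}{\mathcal{G}_{\rm per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}

\begin{document}

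\title[Coexistence and uniqueness]{Coexistence and uniqueness for the Widom--Rowlinson model on the Delaunay graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate, up to constant factors, the phase transition of the continuum Potts model in which particles of different types repel each other along Delaunay edges. In every dimension $d\ge2$, the model with $q$ types has exactly $q$ extremal tempered stationary Gibbs measures if the potential is large up to a multiple of the interparticle distance. It has exactly one if the potential is small beyond a fraction of this distance. No hard core and no singularity of the potential is needed. For the planar potential $\log(1+\beta\ell^{-4})\1\{\ell\le R\}$ of Adams and Eyers, the transition takes place for every $\beta>0$, at activities of order $\max\{R^{-2},\beta^{-1/2}\}$. A single polymer expansion covers both regimes.
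\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Introduction}
Mixtures in which unlike particles repel each other are among the few continuum systems for which coexistence of phases can be proved. For the hard-core mixture of Widom and Rowlinson \cite{WR70} this was done by Ruelle \cite{Rue71} with a Peierls argument on cells, which was extended in \cite{LL72,BKL84}. Random-cluster proofs were given in \cite{CCK95} and, for general soft repulsion, in \cite{GH96}.

Less is known when only Delaunay neighbours interact. Gibbs measures exist in great generality \cite{DG09,DDG12}. Coexistence was proved in the plane in \cite{BBD04,AE16,AH21}, each time with a hard-core background potential that regularises the tessellation. Adams and Eyers \cite{AE19} removed the background potential for the repulsion
\begin{equation}\label{AEpot}
\phi(\ell)=\log\big(1+\beta\ell^{-\alpha}\big)\1\{\ell\le R\}
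\end{equation}
along Delaunay edges of length $\ell$, with $d=2$ and $\alpha=4$; they note that any $\alpha>3$ will do. Their theorem gives at least $q$ Gibbs measures when the activity $z$ is large and $\beta\ge\max\{q,\beta_0(q,R,z)\}$, where $\beta_0$ tends to infinity with $z$. To our knowledge this is the only coexistence result for Delaunay edge interactions without background potential, and uniqueness has been discussed only heuristically, in a remark in \cite{AE19}.

We show that the phase is decided by the size of the potential at the typical distance between particles. This holds in all dimensions $d\ge2$ and for general potentials, including constant ones. For the model of \cite{AE19} we find exactly $q$ phases when $z\min\{R^2,\sqrt\beta\}$ exceeds a constant depending only on $q$, and exactly one when it is below another such constant. Phases are counted among the stationary Gibbs measures that satisfy a moment condition.

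\subsection{Remarks on Delaunay tessellations}
A new particle can acquire arbitrarily many Delaunay neighbours, so the cost of inserting it is unbounded. In \cite{AE19} this cost is controlled by planar geometry together with the singularity of \eqref{AEpot}. We never insert single particles, and we rely on two facts that hold in every dimension. First, the Delaunay edges between the particles in a ball form a connected graph. Hence a ball with $k$ types contains at least $k-1$ edges between unlike particles. Second, the edges near a point can depend on distant particles only if a large region is empty. For independent cells this has a probability that is exponentially small in the volume of the region.

\subsection{Setup}
Fix $d\ge2$, $q\ge2$ and $z>0$. The types are the elements of the cyclic group $M_q=\Z/q\Z$. A configuration is a locally finite set $\om\subset\R^d$ with a type $\sigma(x)\in M_q$ for each $x\in\om$. We write $\om_\L$ for its restriction to $\L$, $N_\L$ for the number of particles in $\L$, and $\L\Subset\R^d$ if $\L$ is a bounded Borel set. A function is \emph{local} if it depends only on $\om_\L$ for some $\L\Subset\R^d$. Translation by $-x$ is denoted by $\vartheta_x$, and $\mu(f)=\int f\,\dd\mu$. The reference measure $\Pi$ is the Poisson process in which each type has intensity $z$, so that the total activity is $qz$. Its restriction to $\L$ is $\Pi_\L$. For questions of measurability we refer to \cite{DDG12}.

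A point $u\in\R^d$ is a \emph{witness} of the pair $\{x,y\}\subset\om$ if $x$ and $y$ are exactly the points of $\om$ nearest to $u$. The closed ball with centre $u$ and radius $|u-x|$ is then a \emph{witness ball}. The Delaunay graph $\Del(\om)$ consists of the pairs that have a witness.

A \emph{potential} is a measurable function $\phi\colon(0,\infty)\to[0,\infty)$ with
\begin{equation}\label{integrable}
\sup_{\ell\ge\eps}\phi(\ell)<\infty\quad\text{for all }\eps>0,\qquad \int_0^1\phi(\ell)\,\ell^{d-1}\,\dd\ell<\infty .
\end{equation}
Put $\varphi(x,y)=\phi(|x-y|)\1\{\sigma(x)\ne\sigma(y)\}$. For $\L\Subset\R^d$, the Hamiltonian $H_\L(\om)$ is the sum of $\varphi(x,y)$ over those $\{x,y\}\in\Del(\om)$ all of whose witness balls meet $\L$. The omitted edges do not depend on $\om_\L$, so this convention leads to the same Gibbs distributions as those of \cite{DDG12,AE19}.

We call $\om$ \emph{admissible} if it meets every open half-space. Then so does $\om_{\L^c}$. By compactness, the balls that meet $\L$ and have no point of $\om_{\L^c}$ in their interior have bounded radii. Thus $H_\L(\zeta\cup\om_{\L^c})$ is a finite sum for each finite $\zeta\subset\L$, and we can define the probability measure
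\[
\gamma_\L(f\,|\,\om)=\frac1{Z_\L(\om)}\int f(\zeta\cup\om_{\L^c})\,\ex^{-H_\L(\zeta\cup\om_{\L^c})}\,\Pi_\L(\dd\zeta).
\]

\begin{definition}
A probability measure $\mu$ on the admissible configurations is a \emph{Gibbs measure} if $\mu(f)=\int\gamma_\L(f|\om)\,\mu(\dd\om)$ for all $\L\Subset\R^d$ and all bounded measurable $f$. It is \emph{tempered} if
\begin{equation}\label{tempered}
\int\Big(\dist(0,\om)^{d(d+1)}+\sum_{\{x,y\}\subset\om_\L}\big(1+\varphi(x,y)\big)\Big)\mu(\dd\om)<\infty\qquad\text{for all }\L\Subset\R^d.
\end{equation}
The set of tempered stationary Gibbs measures is denoted by $\G$. For $\mu\in\G$, the intensity of the particles of type $s$ is $\rho_s(\mu)$.
\end{definition}

\subsection{Results and remarks}

\begin{theorem}[\textbf{Phase transition}]\label{THM-order}
There is $C=C(d)<\infty$ with the following property. Suppose that, for some $r>0$,
\[
\phi\ge C\log q\ \text{ on }(0,r]\qquad\text{and}\qquad zr^d\ge C\log q .
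\]
Then $\G$ is the convex hull of $q$ mutually singular measures $\mu_s$, $s\in M_q$, and $\mu=\mu_s$ satisfies
\begin{equation}\label{dominant}
\rho_s(\mu)>q\sum_{s'\ne s}\rho_{s'}(\mu).
\end{equation}
\end{theorem}

The next theorem is a converse. Its second part shows that neither logarithm in Theorem~\ref{THM-order} can be replaced by a function of smaller order.

\begin{theorem}[\textbf{Uniqueness and optimality}]\label{THM-unique}
There is $c=c(d)\in(0,1)$ such that the following holds for every $r>0$.
\begin{enumerate}[\rm(a)]
\item If $\phi\le c$ on $(r,\infty)$ and $qzr^d\le c$, then $\G$ has exactly one element.
\item If $\phi\le c\log q$ on $(r,\infty)$ and $zr^d\le c\log q$, then \eqref{dominant} fails for all $\mu\in\G$ and $s\in M_q$.
\end{enumerate}
\end{theorem}

\begin{corollary}[\textbf{The Adams--Eyers potential}]\label{COR}
Let $\phi$ be given by \eqref{AEpot} with $\alpha,\beta>0$ and $R\in(0,\infty]$, and put $\ell_*=\min\{R,\beta^{1/\alpha}\}$. Then $\G$ has exactly $q$ extreme points if $z\ell_*^d\ge Cq^{Cd/\alpha}\log q$, and exactly one element if $z\ell_*^d\le c^{1+d/\alpha}/q$.
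\end{corollary}

\begin{proof}
Take $r=q^{-C/\alpha}\ell_*$ in Theorem~\ref{THM-order}, and $r=\min\{R,(\beta/c)^{1/\alpha}\}\le c^{-1/\alpha}\ell_*$ in Theorem~\ref{THM-unique}(a).
\end{proof}

\begin{remark}[\textbf{Bounded and unbounded potentials}]
The nearest-neighbour model $\phi\equiv J$ has, at every activity, $q$ phases if $J\ge C\log q$ and one phase if $J\le c$. More generally, let $\phi$ be non-increasing. Then $J\phi$ has $q$ phases at large activity for every $J>0$ if and only if $\phi$ is unbounded. This differs from ordinary pair interactions, where a weak bounded repulsion suffices \cite{GH96}. Likewise, $J\phi$ has $q$ phases at large $J$ for every activity if and only if $\phi$ has infinite range. \hfill$\diamond$
\end{remark}

\begin{remark}[\textbf{Temperedness}]\label{REM-temp}
Conditions \eqref{integrable} and \eqref{tempered} serve only to count the phases. Without them, the hypothesis of Theorem~\ref{THM-order} still yields $q$ mutually singular Gibbs measures. A temperedness condition also appears in the variational principle of \cite{DG09}. For $d=2$, Theorems~\ref{THM-order} and~\ref{THM-unique}(a) remain true if \eqref{tempered} is weakened to
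\begin{equation}\label{planar}
\int\sum_{x\in\om_\L}\Big(1+\sup_{y\in\om\setminus\{x\}}\varphi(x,y)\Big)\mu(\dd\om)<\infty\qquad\text{for all }\L\Subset\R^2;
\end{equation}
see the end of Section~\ref{S:boundary}. For bounded $\phi$ this just means finite intensity. \hfill$\diamond$
\end{remark}

\begin{remark}[\textbf{What remains open}]
We do not prove that a single critical activity separates the two regimes, and our constants are far from optimal. We do not classify Gibbs measures that are non-stationary or not tempered. \hfill$\diamond$
\end{remark}

Section~\ref{S:method} derives estimates in finite volume from an abstract expansion theorem, which is proved in Section~\ref{S:zero}. Section~\ref{S:proofs} passes to infinite volume and completes the proofs. The two geometric facts are proved in the appendix.

\section{The polymer method}\label{S:method}

\subsection{Free boundary conditions}
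For $i\in\Z^d$ let $\Delta_i=i+[0,1)^d$ be the \emph{cell} at $i$, and put $\Delta(Y)=\bigcup_{i\in Y}\Delta_i$. A \emph{box} is a product of intervals of $\Z$. A \emph{bond} is a pair $\{i,i+e_l\}$, where $e_1,\dots,e_d$ are the unit vectors. A bond is \emph{broken} unless both of its cells are non-empty and all particles in the two cells have the same type. For $i\in\Z^d$ and $n\ge1$ we call $Q(i,n)=i+\{-n,\dots,n\}^d$ a \emph{block}.

Let $V=V_L=\{-L,\dots,L-1\}^d$ and $\L_L=\Delta(V_L)=[-L,L)^d$. For $\om\subset\L_L$ let $\Del_L(\om)$ be the set of edges with a witness in $\L_L$, and define
\[
H^L(\om)=\sum_{\{x,y\}\in\Del_L(\om)}\varphi(x,y),\qquad P_L=Z_L^{-1}\,\ex^{-H^L}\,\Pi_{\L_L},
\]
where $Z_L$ is the normalisation. We shall write $P_L$ as a perturbation of a product measure and apply the following result.

\begin{theorem}[\textbf{Expansion}]\label{THM-exp}
Put $\delta=(32\,\ex^3d^2)^{-2\cdot3^d}$. Let $(\xi_i)_{i\in\Z^d}$ be independent under $\P$. For each block $Q$ let $g_Q$ be a complex function of $(\xi_i)_{i\in Q}$, identically zero for all but finitely many $Q$. Suppose that
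\begin{equation}\label{hyp}
\sum_{n\ge1}|g_{Q(i,n)}|\le3\quad\text{for all }i,\qquad \E|g_Q|\le\delta^{|Q|}\quad\text{for all }Q .
\end{equation}
\begin{enumerate}[\rm(a)]
\item Then $\E\prod_Q(1+g_Q)\ne0$.
\item Suppose also that $-1\le g_Q\le0$, and let $\widehat\P$ be the probability measure proportional to $\prod_Q(1+g_Q)\,\P$. If $h\ge0$ depends only on $(\xi_i)_{i\in Y}$ for a finite set $Y$, then $\widehat\P(h)\le2^{|Y|}\,\E h$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{S:zero}.

\subsection{Estimates in finite volume}\label{S:est}
Put $n_0=32d$ and $v_0=(2n_0+1)^d$. Fix $p_0=p_0(d)>0$ so small that
\begin{equation}\label{p0}
2p_0^{(48d)^{-d}}\le\delta/2,\qquad v_0p_0\le(\delta/2)^{v_0}.
\end{equation}
Section~\ref{S:sym} imposes further upper bounds on $p_0$, which also depend only on $d$. We consider an ordered and a disordered regime.
\begin{itemize}
\item[(O)] Put $p=p_0q^{-6}$ and $b=3dq/p$. The activity is $z=\log(1+3b^{2d}/p)$ and, with $\kappa=z+\log(6q/p)$,
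\[
\phi\ge(2d+1)^d\,(d\log b+\kappa)\quad\text{on }(0,2d].
\]
\item[(D)] Put $p=p_0$. The activity satisfies $qz=\log(1/p)$, and
\[
(qz)^2v_0\int_{|x|_\infty\le2n_0+1}\min\{1,\phi(|x|)\}\,\dd x\le(\delta/2)^{v_0}.
\]
\end{itemize}
A change of the unit of length gives $z$ any prescribed value, and it preserves both $zr^d$ and the Delaunay graph. In (O), the numbers $z$, $\log b$ and $\kappa$ are at most $\log q$ times a constant depending on $d$. So, for $C(d)$ large, the hypothesis of Theorem~\ref{THM-order} implies (O) in a suitable unit. Under the hypothesis of Theorem~\ref{THM-unique}(a), in the unit where $qz=\log(1/p_0)\ge1$, the integral in (D) is at most $(2r)^d+2^dv_0c\le2^d(1+v_0)c$. So (D) holds for $c(d)$ small.

Let $\pi$ be the map that adds $1$ to the type of every particle. We call a function $f$ \emph{cyclic} if $f\circ\pi=f$.

\begin{proposition}\label{PROP}
Assume {\rm(O)} or {\rm(D)}. The following holds for all $L$.
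\begin{enumerate}[\rm(i)]
\item There is $K=K(d,q)$ such that $P_L\le K^{|Y|}\,\Pi$ on the events in $\Delta(Y)$, for every box $Y\subset V$.
\item $P_L(N_{\Delta(Y)}=0)\le(2p)^{|Y|}$ for every $Y\subset V$.
\item Under {\rm(O)}, any $k$ given disjoint bonds in $V$ are all broken with $P_L$-probability at most $(8p)^k$, and $P_L(N_{\Delta_i}^2)\le8q^2z^2$ for all $i\in V$.
\item Let $f$ take values in $[-1,1]$ and depend only on $\om_{\Delta(Q(0,m))}$. Under {\rm(O)}, let $f$ be cyclic. Put $F_L=\sum_{i\colon Q(i,m)\subset V}f\circ\vartheta_i$. There is $t_0=t_0(d,m)>0$ such that
\[
P_L\big(|F_L-P_L(F_L)|\ge\eps|V|\big)\le2\exp\big(-t_0\eps^2|V|/16\big),\qquad 0<\eps\le1 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Coarse graining.} We distribute the energy over the sites $i\in V$ by setting
\[
U_i(\om)=\sum_{j\in Q(i,d)\cap V}\ \frac1{2|Q(j,d)\cap V|}\ \sum_{x\in\om\cap\Delta_j}\ \sum_{y\colon\{x,y\}\in\Del_L(\om)}\varphi(x,y).
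\]
Then $\sum_{i\in V}U_i=H^L$. Each edge enters $U_i$ with weight at most $1$, and with weight at least $(2d+1)^{-d}$ if both endpoints lie in $\Delta(Q(i,d))$.

Let $n_i$ be the least $n\ge n_0$ such that fewer than $(n/16d)^d$ sites of $Q(i,n)\cap V$ have an empty cell. It is bounded for fixed $L$, and it is a radius of stabilisation in the sense of \cite{PY01}. Indeed, by Lemma~\ref{L:screen}, the event $\{n_i=n\}$ and the value of $U_i$ on this event depend only on $\om_{\Delta(Q(i,n))}$. Moreover, on this event $U_i$ involves only pairs in $\Delta(Q(i,n))$.

If $n_i=n>n_0$, then at least $((n-1)/16d)^d\ge(48d)^{-d}|Q(i,n)|$ sites of $Q(i,n)\cap V$ have an empty cell. Suppose that under $\P$ the cells of $V$ are empty independently, each with probability at most $p_0$. A union bound over the subsets of $Q(i,n)$ and \eqref{p0} then give
\begin{equation}\label{tail}
\P(n_i=n)\le(\delta/2)^{|Q(i,n)|},\qquad n>n_0 .
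\end{equation}

In Steps 2 to 4 we construct variables $\xi_i$, a product measure $\P$ and functions $g_Q$ such that $\xi$ has law $\widehat\P$ under $P_L$, and
\begin{equation}\label{goal}
-1\le g_Q\le0,\qquad\sum_{n}|g_{Q(i,n)}|\le2,\qquad\E|g_Q|\le(\delta/2)^{|Q|}.
\end{equation}
The variables $\xi_i$ with $i\notin V$ are constants, and all $g_Q$ not mentioned are zero.

\medskip\noindent\textbf{Step 2: The disordered regime.} Under (D) take $\P=\Pi_{\L_L}$, $\xi_i=\om_{\Delta_i}$ and
\[
g_{Q(i,n)}=\big(\ex^{-U_i}-1\big)\1\{n_i=n\},\qquad i\in V,\ n\ge n_0 .
\]
Then $\prod_Q(1+g_Q)=\ex^{-H^L}$. A cell is empty with probability $p$, so \eqref{tail} gives the last bound in \eqref{goal} for $n>n_0$. For $n=n_0$, bound $|g_{Q(i,n_0)}|$ by the sum of $\min\{1,\phi(|x-y|)\}$ over all pairs of particles in $\Delta(Q(i,n_0))$. By (D), this sum has mean at most $(\delta/2)^{v_0}$.

\medskip\noindent\textbf{Step 3: Gradient variables in the ordered regime.} Assume (O). Give each site $i\in V$ a \emph{label} $s_i\in M_q$. This is the type of the lexicographically first particle in $\Delta_i$, or an independent uniform element of $M_q$ if the cell is empty. Let $\eta_i$ be $\om_{\Delta_i}$ with $s_i$ subtracted from all types, and let $k_i$ be the number of types present in $\eta_i$. For each bond $\{i,i+e_l\}\subset V$ put $\tau_{i,l}=s_{i+e_l}-s_i$, and let $\xi_i=(\eta_i,(\tau_{i,l})_l)$.

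From now on we allow arbitrary values $\tau_{i,l}\in M_q$. We say that $\tau$ is a \emph{gradient} on a box $Y\subset V$ if its values on the bonds in $Y$ come from labels on $Y$. This holds if and only if its circulation around every unit square of $Y$ vanishes. In that case $(\xi_i)_{i\in Y}$ determines $\om_{\Delta(Y)}$ up to a power of $\pi$, and hence determines every cyclic function of $\om_{\Delta(Y)}$. Let $\chi_i$ be the indicator that the circulation vanishes around all unit squares of $V$ with lowest corner $i$.

Under $\Pi_{\L_L}$ all $s_i$ and $\eta_i$ are independent, and the $s_i$ are uniform. The law $\lambda_i$ of $\eta_i$ satisfies
\begin{equation}\label{lambda}
\lambda_i(k_i=k)=\binom qk(\ex^z-1)^k\,\ex^{-qz}.
\end{equation}
Since $H^L$ is cyclic, the law of $\xi$ under $P_L$ is proportional to
\begin{equation}\label{lawxi}
\prod_{i\in V}\chi_i\,\ex^{-U_i}\ \prod_{i\in V}\lambda_i(\dd\eta_i)\ \dd\tau,
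\end{equation}
where $\dd\tau$ is counting measure.

Put $a(0)=b^{2d}$ and $a(k)=\ex^{-\kappa(k-1)}$ for $k\ge1$. Let $\P$ be the product probability measure proportional to
\[
\prod_{i\in V}a(k_i)\,\lambda_i(\dd\eta_i)\ \prod_{i,l}b^{-\1\{\tau_{i,l}\ne0\}}\ \dd\tau .
\]
Call $i\in V$ \emph{defective} if $k_i\ne1$ or if $\tau_{i,l}\ne0$ for some $l$. Comparing with the weights of $k_i=1$ and $\tau_{i,l}=0$, and using \eqref{lambda}, we get
\begin{equation}\label{defect}
\P(i\text{ is defective})\le\frac{b^{2d}}{\ex^z-1}+\sum_{k\ge2}\big(q\,\ex^{z-\kappa}\big)^{k-1}+\frac{dq}b\le\frac p3+\frac p3+\frac p3=p .
\end{equation}

\medskip\noindent\textbf{Step 4: The energy pays for the change of measure.} Charge each bond $\{j,j+e_l\}$ with $\tau_{j,l}\ne0$ to the site $j+e_l$ if the cell of that site is empty, and to $j$ otherwise. Let $m_i$ be the number of bonds charged to $i$, and put
\[
W_i=m_i\log b-\log a(k_i).
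\]
This depends only on $(\xi_j)_{j\in Q(i,1)}$, and \eqref{lawxi} is proportional to $\prod_i\chi_i\,\ex^{W_i-U_i}\,\P$. We claim that every labelled configuration in $\L_L$ satisfies
\begin{equation}\label{WU}
W_i\le U_i .
\end{equation}
If $\Delta_i$ is empty, then $W_i=(m_i-2d)\log b\le0$. Otherwise let $D$ be the open ball of radius $d$ around the centre of $\Delta_i$, and let $k\ge k_i\ge 1$ be the number of types present in $D$. The ball $D$ lies in $\Delta(Q(i,d))$, and it contains $\Delta_i$ and all $\Delta_{i+e_l}$. A bond charged to $i$ has the form $\{i,i+e_l\}$ with two non-empty cells and different labels. So $m_i\le d$, and $m_i=0$ unless $k\ge2$. Therefore $W_i\le(d\log b+\kappa)(k-1)$. By Lemma~\ref{L:connect}, at least $k-1$ edges of $\Del_L(\om)$ join unlike particles in $D$. They are shorter than $2d$, so (O) gives $U_i\ge(d\log b+\kappa)(k-1)$. This proves \eqref{WU}.

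For $i\in V$ define $g_{Q(i,1)}=\chi_i-1$ and, for $n\ge n_0$,
\[
g_{Q(i,n)}=\begin{cases}\ex^{W_i-U_i}-1&\text{if $n_i=n$ and $\tau$ is a gradient on $Q(i,n)\cap V$,}\\0&\text{otherwise.}\end{cases}
\]
By Steps 1 and 3 this is a well-defined function of $(\xi_j)_{j\in Q(i,n)}$, and by \eqref{WU} it lies in $[-1,0]$. The product $\prod_Q(1+g_Q)$ equals $\prod_i\ex^{W_i-U_i}$ if $\tau$ is a gradient on $V$, and vanishes otherwise. So $\widehat\P$ is the law of $\xi$ under $P_L$.

The last bound in \eqref{goal} follows from \eqref{tail} and \eqref{defect} when $n>n_0$. Let $n\in\{1,n_0\}$, and suppose that $Q(i,n)$ contains no defective site. Then $\chi_i=1$, $W_i=0$, and all particles in $\Delta(Q(i,n))$ have the same type, so $g_{Q(i,n)}=0$. Hence $\E|g_{Q(i,n)}|\le v_0p\le(\delta/2)^{v_0}$, and \eqref{goal} is proved.

\medskip\noindent\textbf{Step 5: Proof of (i), (ii) and (iii).} We use Theorem~\ref{THM-exp}(b). It gives (ii) in both regimes, and (i) with $K=2$ under (D).

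Assume (O). Both $P_L$ and $\Pi$ are invariant under $\pi$, so it suffices to prove (i) for cyclic functions $h\ge0$ of $\om_{\Delta(Y)}$. Regard $h$ as a function of $(\xi_i)_{i\in Y}$ which vanishes unless $\tau$ is a gradient on $Y$. Under $\P$, the density of $\eta_i$ with respect to $\lambda_i$ is bounded by some $K'=K'(d,q)$. Under $\Pi$, each gradient on $Y$ has probability $q^{1-|Y|}$. Thus $\E h\le(qK')^{|Y|}\Pi(h)$, and (i) holds with $K=2qK'$.

A broken bond has a defective endpoint. So the probability in (iii) is at most $2^{2k}(2p)^k$. Under $\P$ and given $k_i$, the number $N_{\Delta_i}$ is a sum of $k_i\le q$ Poisson variables of parameter $z\ge1$ conditioned to be positive. Each has second moment $(z+z^2)/(1-\ex^{-z})\le4z^2$. This gives the second part of (iii).

\medskip\noindent\textbf{Step 6: Proof of (iv).} If $Q(i,m)\subset V$, then $f\circ\vartheta_i$ is a function $f_i$ of $(\xi_j)_{j\in Q(i,m)}$; under (O) we set $f_i=0$ unless $\tau$ is a gradient on $Q(i,m)$. Define $t_0$ by $\ex^{t_0}-1=\frac12\delta^{|Q(0,m)|}$. For complex $t$ with $|t|\le t_0$, replace each such factor $1+g_{Q(i,m)}$ by $(1+g_{Q(i,m)})\ex^{tf_i}$. This changes $g_{Q(i,m)}$ by at most $\ex^{t_0}-1$, so \eqref{hyp} holds by \eqref{goal}. Theorem~\ref{THM-exp}(a) shows that $P_L(\ex^{tF_L})\ne0$.

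Hence $\psi(t)=|V|^{-1}\log P_L(\ex^{tF_L})$ has an analytic branch on $|t|<t_0$ with $\psi(0)=0$ and $\operatorname{Re}\psi\le t_0$. By Carath\'eodory's inequality, its $k$th Taylor coefficient has modulus at most $2t_0^{1-k}$. So $|\psi(t)-t\psi'(0)|\le4|t|^2/t_0$ for $|t|\le t_0/2$, where $\psi'(0)=P_L(F_L)/|V|$. The exponential Chebyshev inequality with $t=\pm\eps t_0/8$ gives (iv).
\end{proof}

\section{Zero-free partition functions}\label{S:zero}
This section proves Theorem~\ref{THM-exp}. We reduce it to a polymer gas in the sense of Gruber and Kunz \cite{GK71} and then use the standard induction on the volume \cite{Dob96,SS05}. Part (b) is analogous to a bound in \cite{HSS11} for the Lov\'asz local lemma. For a recent expansion for perturbations of unbounded range, see \cite{LL26}. Our factors $g_Q$ are small only in mean, so we use a covering argument to extract independent ones.

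\begin{proof}[Proof of Theorem~\ref{THM-exp}]
For finite sets $A,X\subset\Z^d$ put
\[
Z(A)=\E\prod_{Q\subset A}(1+g_Q),\qquad w(X)=\sum_{\mathcal A}\E\prod_{Q\in\mathcal A}g_Q .
\]
Here $\mathcal A$ runs over the families of blocks with union $X$ whose intersection graph is connected. Thus $w(X)=0$ unless $X$ is connected in $\Z^d$. Let $i\in A$. Expand the product in $Z(A)$ and split off the component that covers $i$, if there is one. By independence,
\begin{equation}\label{rec}
Z(A)=Z(A\setminus\{i\})+\sum_{X\colon i\in X\subset A}w(X)\,Z(A\setminus X).
\end{equation}

Go through a family $\mathcal A$ in order of decreasing size, and keep a block if it is disjoint from those already kept. Every block of $\mathcal A$ lies in $Q(j,3n)$ for some kept block $Q(j,n)$. So $\mathcal A$ contains a family $\mathcal B$ of disjoint blocks in $X$ with $\sum_{Q\in\mathcal B}|Q|\ge3^{-d}|X|$. Summing over all such $\mathcal B$, and using the first condition in \eqref{hyp}, we get the pointwise bound
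\[
\sum_{\mathcal A}\prod_{Q\in\mathcal A}|g_Q|\le\sum_{\mathcal B}\prod_{Q\in\mathcal B}|g_Q|\prod_{Q\subset X}(1+|g_Q|)\le\ex^{3|X|}\sum_{\mathcal B}\prod_{Q\in\mathcal B}|g_Q| .
\]
The blocks in $\mathcal B$ have distinct centres, and their factors are independent. Therefore
\[
|w(X)|\le\ex^{3|X|}\delta^{3^{-d}|X|/2}\sum_{\mathcal B}\prod_{Q\in\mathcal B}\delta^{|Q|/2}
\le\Big(\ex^3\delta^{3^{-d}/2}\Big(1+\sum_{n\ge1}\delta^{n/2}\Big)\Big)^{|X|}\le(16d^2)^{-|X|}.
\]
A connected set of $m$ sites containing $i$ is the range of a walk of $2m-2$ steps from $i$. So there are at most $(4d^2)^m$ such sets, and
\begin{equation}\label{KP}
\sum_{X\ni i}2^{|X|}\,|w(X)|\le\sum_{m\ge1}2^{-m}=1 .
\end{equation}

We show by induction on $|A|$ that $|Z(A)|\ge\frac12|Z(A\setminus\{i\})|$ for all $i\in A$. The induction hypothesis gives $|Z(A\setminus X)|\le2^{|X|-1}|Z(A\setminus\{i\})|$ whenever $i\in X\subset A$. Inserting this in \eqref{rec} and using \eqref{KP} completes the step. Since $Z(\emptyset)=1$, part (a) follows. For (b), let $A$ contain all blocks with $g_Q\not\equiv0$. Dropping the factors whose blocks meet $Y$ gives
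\[
\E\Big[h\prod_Q(1+g_Q)\Big]\le\E h\cdot Z(A\setminus Y)\le2^{|Y|}\,\E h\cdot Z(A).\qedhere
\]
\end{proof}

\section{Proofs}\label{S:proofs}
Let $\Gper\supset\G$ be the set of tempered Gibbs measures that are invariant under translations by $\Z^d$. We use the following observation twice.
\begin{itemize}
\item[(S)] If a witness ball of $\om$ contains a point $x\in\R^d$, and $\dist(u,\om)<\ell$ whenever $|u-x|\le\ell$, then its radius is less than $\ell$.
\end{itemize}
Indeed, otherwise it contains a closed ball of radius $\ell$ that contains $x$, and the centre $u$ of that ball satisfies $\dist(u,\om)\ge\ell$.

\subsection{Existence of Gibbs measures}

\begin{proposition}\label{P:exist}
Assume {\rm(O)} or {\rm(D)}. There is a $\pi$-invariant $\bar\mu\in\Gper$ that satisfies {\rm(i)--(iii)} of Proposition~\ref{PROP}, with $\Z^d$ in place of $V$.
\end{proposition}

\begin{proof}
Let $\bar P_L$ be the average of $P_L\circ\vartheta_i^{-1}$ over $i\in V_{L-\lceil\sqrt L\rceil}$. For each box $Y$ and all large $L$, the restriction of $\bar P_L$ to $\Delta(Y)$ has a density at most $K^{|Y|}$ with respect to $\Pi$. By weak$^*$ compactness in $L^\infty$, a diagonal argument and Kolmogorov's extension theorem, a subsequence converges on all bounded local functions to a probability measure $\bar\mu$. This measure is invariant under $\Z^d$ and $\pi$, and it inherits (i)--(iii). By (ii), almost every configuration is admissible. By (i), (ii) and \eqref{integrable}, $\bar\mu$ satisfies \eqref{tempered}.

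It remains to check the Gibbs property. Fix $\L\Subset\R^d$, a bounded local $f$, and $m$ with $\L\subset\L_m$. Let $G_m$ be the event that $\dist(u,\om_{\L^c})<m$ for all $u\in\L_{4m}$. It depends only on the particles in $\L_{5m}\setminus\L$, and $\bar\mu(G_m)\to1$ as $m\to\infty$ by (ii). On $G_m$, whatever the configuration in $\L$, (S) shows two things:
\begin{itemize}
\item an edge with an endpoint in $\L_{3m}$ has all its witness balls in $\L_{5m}$;
\item no witness ball of any other edge meets $\L$.
\end{itemize}
Hence $\1_{G_m}\gamma_\L(f|\cdot)$ is a bounded local function, defined also for finite configurations.

Now consider a translate of $\L_L$ that contains $\L_{5m}$, with the corresponding translate of $H^L$. By the two statements above, on $G_m$ the difference $H^L-H_\L$ is the energy of the edges having a witness ball that avoids $\L$ and is centred in this translate. It therefore does not depend on $\om_\L$. It follows that $\bar P_L(\1_{G_m}f)=\bar P_L(\1_{G_m}\gamma_\L(f|\cdot))$ for large $L$. Let $L\to\infty$ along the subsequence, and then let $m\to\infty$.
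\end{proof}

\subsection{Boundary conditions and uniqueness}\label{S:boundary}
The next lemma says that a tempered boundary condition changes probabilities by a factor $\ex^{o(L^d)}$ at most. It does not assume (O) or (D).

\begin{lemma}\label{L:boundary}
Let $\mu\in\Gper$. Let $T_L$ be probability measures on the configurations in $\L_L$ that satisfy {\rm(i)} and {\rm(ii)} of Proposition~\ref{PROP} for some fixed $K<\infty$ and $p<1/2$. Suppose that $T_L\le B_L\,\ex^{-H^L}\Pi_{\L_L}$ for some numbers $B_L$. Then, for any events $A_L$ in $\L_L$,
\[
\mu(A_L)\le\ex^{o(L^d)}B_L\int_{A_L}\ex^{-H^L}\dd\Pi_{\L_L}+o(1)\qquad\text{as }L\to\infty .
\]
\end{lemma}

\begin{proof}
Write $\L=\L_L$, $\ell=L^{1/(d+2)}$ and $\eps_L=\ell^{-1/2}$. The \emph{shell} is the set of points within distance $2\ell$ of $\partial\L$. Let $S_L(\om)$ be the sum of $\varphi(x,y)$ over all pairs of particles in the shell with $|x-y|\le2\ell$. Let $\mathcal R_L$ be the event that
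\begin{equation}\label{regular}
\dist(u,\om)<\ell\quad\text{for all }u\in\L_{2L},\qquad\text{and}\qquad S_L(\om)\le\eps_LL^d .
\end{equation}
We also require in $\mathcal R_L$ that $\dist(u,\om_\L)<\ell$ for all $u\in\L$.

\medskip\noindent\textbf{Step 1: Comparison of the energies.} We claim that
\begin{equation}\label{compare}
|H_\L(\om)-H^L(\om_\L)|\le S_L(\om)\le\eps_LL^d\qquad\text{on }\mathcal R_L .
\end{equation}
An edge counted in either energy has a witness ball, for $\om$ or for $\om_\L$ respectively, that meets $\L$ and has radius less than $\ell$. For $H_\L$ this follows from (S), and for $H^L$ from the last requirement in $\mathcal R_L$. If the ball lies in $\L$, then it is a witness ball for both configurations, and the edge is counted in both energies. Otherwise the ball meets $\partial\L$, and the edge occurs in $S_L$. This proves \eqref{compare}.

\medskip\noindent\textbf{Step 2: The event $\mathcal R_L$ is typical.} Let $\mu_L'$ be the law of $\zeta\cup\om_{\L^c}$, where $\zeta\sim T_L$ and $\om\sim\mu$ are independent. We show that $\mu(\mathcal R_L)\to1$ and $\mu'_L(\mathcal R_L)\to1$.

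Partition $\R^d$ into cubes of side $\lfloor\ell/3d\rfloor$ that are unions of cells. If one of the two distance conditions fails, then one of these cubes is empty, lies in $\L_{3L}$, and lies either inside or outside $\L$. There are $O((L/\ell)^d)=O(\ell^{d(d+1)})$ candidates. Each is empty with $\mu$-probability $o(\ell^{-d(d+1)})$, by \eqref{tempered} and periodicity. By (ii), the same bound holds under $T_L$ for the cubes in $\L$.

Next, under both $\mu$ and $\mu_L'$, the mean of $\sum_{x\in\om\cap\Delta_i,\,y\in\om\cap\Delta_j,\,x\ne y}\varphi(x,y)$ is bounded uniformly in $i$, $j$ and $L$. If $|i-j|_\infty\ge2$, the sum is at most $N_{\Delta_i}N_{\Delta_j}\sup_{[1,\infty)}\phi$, and the particle numbers have bounded second moments. If $|i-j|_\infty\le1$ and both cells are sampled from the same measure, we use \eqref{tempered}, or (i) and \eqref{integrable}. In the remaining case, condition on the cell sampled from $\mu$ and use that $T_L$ has a bounded intensity function by (i); then \eqref{integrable} applies.

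The sum $S_L$ involves $O(L^{d-1}\ell^{d+1})=O(L^d/\ell)$ pairs of cells. By Markov's inequality, the second condition in \eqref{regular} fails with probability $O(\ell^{-1/2})$.

\medskip\noindent\textbf{Step 3: Conclusion.} By Step 2, with $\mu$-probability tending to one, $\om$ satisfies $T_L(\zeta\colon\zeta\cup\om_{\L^c}\in\mathcal R_L)\ge1/2$. For such $\om$, \eqref{compare} gives $Z_\L(\om)\ge\ex^{-\eps_LL^d}/(2B_L)$, and then
\[
\gamma_\L(A_L\cap\mathcal R_L\,|\,\om)\le2\,\ex^{2\eps_LL^d}B_L\int_{A_L}\ex^{-H^L}\dd\Pi_\L .
\]
Integrate with respect to $\mu$ and use $\mu(\mathcal R_L)\to1$.
\end{proof}

We now identify the symmetric part of every Gibbs measure. The same strategy was used for the Ising model in \cite{GM72,Leb77}.

\begin{proposition}\label{P:sym}
Let $\mu\in\Gper$. Under {\rm(D)} we have $\mu=\bar\mu$. Under {\rm(O)} we have $\frac1q\sum_{k=1}^q\mu\circ\pi^{-k}=\bar\mu$.
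\end{proposition}

\begin{proof}
Let $f$ and $F_L$ be as in Proposition~\ref{PROP}(iv). Apply Lemma~\ref{L:boundary} with $T_L=P_L$, $B_L=1/Z_L$ and $A_L=\{|F_L-P_L(F_L)|\ge\eps|V|\}$. It shows that the bounded variables $(F_L-P_L(F_L))/|V|$ tend to zero in $\mu$-probability. By periodicity,
\[
\mu(f)=\lim_{L\to\infty}\mu(F_L)/|V|=\lim_{L\to\infty}P_L(F_L)/|V| .
\]
The right-hand side does not depend on $\mu$, so it equals $\bar\mu(f)$. Thus $\mu$ and $\bar\mu$ agree on all bounded local functions under (D), and on all cyclic ones under (O).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM-unique}(a)]
By Section~\ref{S:est} we may assume (D). Then $\Gper=\{\bar\mu\}$. Every translate of $\bar\mu$ lies in $\Gper$, so $\bar\mu$ is stationary and $\G=\{\bar\mu\}$.
\end{proof}

\begin{proof}[Proof of the planar claim in Remark~\ref{REM-temp}]
Let $d=2$, and let $\mu$ be a stationary Gibbs measure satisfying \eqref{planar}. We modify the proof of Lemma~\ref{L:boundary} in two places.

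First, for $\ell=\eps L$ with fixed $\eps$, the distance conditions involve a bounded number of cubes, and so they hold with probability tending to one. By a diagonal argument this remains true for some $\ell=o(L)$ with $\ell\to\infty$.

Second, Delaunay graphs are planar, and a finite planar graph can be oriented so that all out-degrees are at most $5$. So the first inequality in \eqref{compare} holds with $S_L=5\sum_x\sup_y\varphi(x,y)$, where $x$ runs over the particles in the shell. This sum has mean $O(L\ell)$ under $\mu$ and $\mu_L'$. Indeed, \eqref{planar} covers the pairs sampled from $\mu$, pairs at distance at least $1$ contribute a constant per particle, and the other pairs are treated as in Step 2. We can therefore take $\eps_L=(\ell/L)^{1/2}$.

Hence the conclusions of Lemma~\ref{L:boundary} and Proposition~\ref{P:sym} hold for $\mu$. So $\mu\le q\bar\mu$, and $\mu$ is tempered.
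\end{proof}

\subsection{Breaking of the type symmetry}\label{S:sym}

\begin{proof}[Proof of Theorem~\ref{THM-order}]
By Section~\ref{S:est} we may assume (O). Put $\col(i)=s$ if $\Delta_i$ is non-empty and all its particles have type $s$, and $\col(i)=*$ if there is no such $s$. The constants $C_1$ and $C_2$ below depend on $d$, but not on $p_0$ or $q$.

\medskip\noindent\textbf{Step 1: Long-range order.} Put $\eps=(8p)^{1/4}$, and let $p_0$ be so small that $3\eps\le1/2$. Let $i$ and $j$ differ in one coordinate only, and fix a two-dimensional coordinate plane through them. Among any $m$ bonds of this plane there are at least $m/4$ disjoint ones. By Proposition~\ref{P:exist}, the $m$ bonds are all broken with $\bar\mu$-probability at most $\eps^m$. In particular, almost surely no infinite self-avoiding dual path crosses only broken bonds.

Suppose that $\col(i)=s\in M_q$ and $\col(j)\ne s$. All bonds of the plane between $\{\col=s\}$ and its complement are broken. Their dual bonds form a graph with even degrees and finite components, which the segment from $i$ to $j$ crosses an odd number of times. So some dual circuit of broken bonds surrounds $i$ or $j$. At most $m3^m$ circuits of length $m$ surround a given site. If instead $\col(i)=*$, then every bond at $i$ is broken. Thus the event $\{\col(i)=\col(j)\ne*\}$ fails with probability at most $8p+2\sum_{m\ge4}m(3\eps)^m$. Changing one coordinate at a time, we obtain
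\begin{equation}\label{LRO}
\bar\mu\big(\col(i)=\col(j)\ne*\big)\ge1-C_1p\qquad\text{for all }i,j\in\Z^d .
\end{equation}

\medskip\noindent\textbf{Step 2: Construction of the phases.} Let
\[
\theta_s=\liminf_{L\to\infty}|V_L|^{-1}\#\{i\in V_L\colon\col(i)=s\},\qquad\Theta_s=\{\theta_s>1/2\}.
\]
The events $\Theta_s$ are disjoint and $\Z^d$-invariant, and they do not depend on the particles in any bounded set. By the ergodic theorem, the limits exist $\bar\mu$-almost surely. Averaging \eqref{LRO} over $i,j\in V_L$ and using $\sum_s\theta_s\le1$, we get
\begin{equation}\label{theta}
\bar\mu\big(\max_s\theta_s\big)\ge\bar\mu\Big(\sum_s\theta_s^2\Big)\ge1-C_1p>1/2,
\end{equation}
provided that $C_1p_0<1/2$. Since $\bar\mu$ is $\pi$-invariant, the events $\Theta_s$ have the same positive probability. The measures $\mu_s=\bar\mu(\,\cdot\,|\Theta_s)$ are mutually singular Gibbs measures. Neither \eqref{integrable} nor \eqref{tempered} was needed for this conclusion, as claimed in Remark~\ref{REM-temp}. Moreover $\mu_s\in\Gper$ and $\mu_s\circ\pi^{-1}=\mu_{s+1}$.

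\medskip\noindent\textbf{Step 3: There are no other phases.} Proposition~\ref{P:sym}, applied to $\mu_0$, gives $\bar\mu=\frac1q\sum_s\mu_s$. Let $\mu\in\Gper$. Then $\mu\le q\bar\mu$, so $\mu$ is carried by $\bigcup_s\Theta_s$. If $\mu(\Theta_s)>0$, apply Proposition~\ref{P:sym} to $\mu(\,\cdot\,|\Theta_s)\in\Gper$ and restrict both sides to $\Theta_s$. This gives $\mu(\,\cdot\,|\Theta_s)=\mu_s$. Hence $\Gper$ is the convex hull of the $\mu_s$.

Each translation $\vartheta_x$ induces an affine bijection of $\Gper$, and so permutes its $q$ extreme points. Since $\vartheta_x$ is the $q!$-th power of $\vartheta_{x/q!}$, this permutation is the identity. So the $\mu_s$ are stationary, and $\G=\Gper$.

\medskip\noindent\textbf{Step 4: Densities.} The functions $\max_{s'}\theta_{s'}$ and $N_{\Delta_0}$ are cyclic, so they have the same law under $\mu_s$ as under $\bar\mu$. By \eqref{theta},
\[
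\rho_s(\mu_s)\ge\mu_s(\col(0)=s)=\mu_s(\theta_s)\ge1-C_1p>1/2 .
\]
From (O) we have $z\le C_2\log(q/p_0)$. The Cauchy--Schwarz inequality and the second moment bound in (iii) now give
\[
q\sum_{s'\ne s}\rho_{s'}(\mu_s)\le q\,\mu_s\big(N_{\Delta_0}\1\{\col(0)\ne s\}\big)\le q^2z\sqrt{8C_1p}\le C_2\sqrt{8C_1p_0}\ \frac{\log(q/p_0)}q .
\]
If $p_0(d)$ is small, this is less than $1/2$ for all $q\ge2$. This proves \eqref{dominant}.
\end{proof}

\subsection{Optimality of the logarithms}

\begin{proof}[Proof of Theorem~\ref{THM-unique}(b)]
We compare with pseudo-periodic configurations, as used in \cite{DDG12,AE19}. Let $\Gamma_L$ be the event that each cell of $\L_L$ contains exactly one particle, of any type, and that this particle lies in the concentric open cube of side $1/2$. On $\Gamma_L$, all edges of $\Del_L$ have lengths in $(1/2,2\sqrt d\,]$. So there are at most $K_d|V|$ of them, where $K_d$ depends only on $d$. Put $c'=(2K_d+6\cdot2^d)^{-1}$ and $q_0=\ex^{1/c'}$.

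Let $c_0$ be a constant for which part (a) holds, and take $c=\min\{c',c_0/(q_0\log q_0)\}$. If $q<q_0$, then part (a) applies. The unique element of $\G$ is invariant under $\pi$, so \eqref{dominant} fails.

Let $q\ge q_0$. Choose the unit of length so that $z=2^dc'\log q\ge2^d$. Then $r\le1/2$, so $H^L\le K_dc'|V|\log q$ on $\Gamma_L$. Also $\Pi(\Gamma_L)=(2^{-d}qz\,\ex^{-qz})^{|V|}\ge(q\,\ex^{-qz})^{|V|}$. Thus $T_L=\Pi_{\L_L}(\,\cdot\,|\Gamma_L)$ satisfies the assumptions of Lemma~\ref{L:boundary} with
\[
B_L=\exp\big(|V|\,(K_dc'\log q+qz-\log q)\big).
\]
Fix $s\in M_q$. Let $X_L$ be the number of particles of type $s$ in $\L_L$, minus $q$ times the number of the other particles in $\L_L$. Then
\[
\Pi(X_L\ge0)\le\Pi\big(2^{X_L}\big)=\exp\Big(z|V|\big(1+(q-1)(2^{-q}-1)\big)\Big)\le\ex^{(3-q)z|V|}.
\]
By the choice of $c'$, we get $B_L\,\Pi(X_L\ge0)\le q^{-|V|/2}$. Lemma~\ref{L:boundary} shows that $\mu(X_L\ge0)\to0$ for every $\mu\in\G$. By \eqref{tempered}, the variables $X_L/|V|$ are bounded in $L^2(\mu)$. Hence
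\[
\rho_s(\mu)-q\sum_{s'\ne s}\rho_{s'}(\mu)=\frac{\mu(X_L)}{|V|}\le\frac{\mu\big(X_L\1\{X_L\ge0\}\big)}{|V|}\longrightarrow0 .\qedhere
\]
\end{proof}

\appendix
\section{Geometrical lemmas}
Throughout, $\om\subset\L_L$ is finite, and no general position is assumed. The first lemma is a version of a well-known property of Delaunay graphs.

\begin{lemma}\label{L:connect}
Let $D$ be an open ball whose centre lies in the interior of $\L_L$. Then any two points of $\om\cap D$ are joined by a path in $\Del_L(\om)$ with all vertices in $D$.
\end{lemma}

\begin{proof}
Let $o$ be the centre of $D$ and $\varrho$ its radius, and suppose that $\om\cap D\ne\emptyset$. The set
\[
O=\bigcup_{x\in\om\cap D}\big\{u\in\operatorname{int}\L_L\colon|u-x|+|u-o|<\varrho\big\}
\]
is a union of open convex sets containing $o$, so it is open and connected. By the triangle inequality, if $u\in O$ then all points of $\om$ nearest to $u$ lie in $D$. The points that are equidistant from three points of $\om$ form a finite union of affine subspaces of codimension two. Removing them from $O$ leaves a connected set $O'$.

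For $x\in\om\cap D$ let $O'_x$ be the set of $u\in O'$ that have $x$ among their nearest points. This set is closed in $O'$, and it is non-empty because it contains points close to $x$. These finitely many sets cover the connected set $O'$, so their intersection graph is connected. Finally, for $x\ne y$, any point of $O'_x\cap O'_y$ is a witness of $\{x,y\}$ in $\L_L$.
\end{proof}

\begin{lemma}\label{L:screen}
Let $i\in V_L$ and $n\ge32d$. Suppose that fewer than $(n/16d)^d$ sites of $Q(i,n)\cap V_L$ have an empty cell. Then the edges of $\Del_L(\om)$ with an endpoint in $\Delta(Q(i,d))$ lie in $\Delta(Q(i,n))$. They are the same for all configurations in $\L_L$ that agree with $\om$ on $\Delta(Q(i,n))$.
\end{lemma}

\begin{proof}
Let $u\in\L_L$ be a witness of an edge with an endpoint $x\in\Delta(Q(i,d))$, and suppose that $|u-x|\ge n/4$. Let $u'\in\L_L$ be the point of the segment $[x,u]$ at distance $n/4$ from $x$. The open ball of radius $n/4$ around $u'$ contains no particle. It lies in $\Delta(Q(i,n))$ because $d+n/2\le n$.

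Since $n/4\le|u-x|\le2dL$, we have $n/8d\le L$. So $\L_L$ contains an open axis-parallel cube of side $n/8d$ with a corner at $u'$. This cube lies in the empty ball, and it contains at least $(n/8d-2)^d\ge(n/16d)^d$ cells. This contradicts the assumption.

Hence $|u-x|<n/4$, and the witness ball lies in $\Delta(Q(i,n))$. It is therefore a witness ball for every configuration that agrees with $\om$ on this set. Such a configuration satisfies the assumption of the lemma too, so the roles of the two configurations can be exchanged.
\end{proof}

\end{document}
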